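# Cumulant matching and the rate of infinitely divisible approximation for a fixed distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta_n(F)$ be the Kolmogorov distance from the $n$-fold convolution of a distribution $F$ to the class of infinitely divisible laws. Arak proved that its supremum over $F$ is of order $n^{-2/3}$. A conjecture attributed to Zaitsev asserts that $\Delta_n(F)=O(1/n)$ for each fixed $F$. We prove this for every $F$ with finite variance, with no smoothness or lattice assumption. We also disprove it in general: for each $s<2$, it fails by a power of $n$ for some $F$ with a finite $s$th moment. The upper bound rests on third-order cumulant matching, carried out at once at all frequencies where the characteristic function is close to the unit circle.

## 1 Introduction

Sums of independent random variables are often far from normal, yet they are always close to some infinitely divisible (i.d.) law. For a distribution $F$ on $\mathbb R$, put
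$$\Delta_n(F)=\inf_{D\ \text{i.d.}}\ \sup_x\big|F^n((-\infty,x])-D((-\infty,x])\big|,$$
where $F^n$ is the $n$-fold convolution. Kolmogorov [9] showed that $\sup_F\Delta_n(F)\to0$. After work of Prokhorov [14], Meshalkin [10] and others, Arak found that the exact order is $n^{-2/3}$ [1, 2].

The extremal distributions in Arak's theorem change with $n$. The rate for a fixed $F$ is a separate question, discussed by Zaitsev [15]. The conjecture that
$$\Delta_n(F)\le C(F)/n\quad\text{for every }F\tag{1}$$
is recorded under his name in the survey [6]. The rate $1/n$ is known under structural assumptions. These include a nonnegative characteristic function [2], Cramér's condition together with moments [3], and finite support [13, 4]. See [5] for recent work on symmetric lattice laws. The attributions to [3, 4, 6, 13, 15] are made from memory, and no proof below depends on them. For a general $F$, even one with bounded support, we know of no earlier bound better than Arak's.

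We shall show that (1) holds whenever $F$ has finite variance, and that no moment of order less than 2 is enough. In particular, the conjecture as stated is false.

Our starting point is the idea of Chi [7]. He approximates a law by an i.d. law assembled from simple pieces, with cumulants matched beyond the second order. In several dimensions he does the matching separately along each ray. For $F^n$, matching three cumulants leaves an error of order $1/n$ at low frequencies. However, the Gaussian and Gamma pieces of [7] are not available here. The characteristic function $\widehat F$ may return very close to the unit circle at large frequencies, and the approximating law has to reproduce these resonances.

We therefore use only jumps that are integer combinations of points in the support of $F$. Each resonance $t$ gives a phase function $x\mapsto tx \bmod 2\pi$, and we match three cumulants for all phase functions simultaneously. The matching needs a drift that is not an integer combination. We remove it by corrections along single rays. This costs about $n^{-0.54}$ at each resonance. Since the resonances have density about $n^{-1/2}$, the total cost is $o(1/n)$.

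Several other ingredients are borrowed. Combining a shift with a corrected Lévy measure goes back to [10, 13, 1]. That large concentration forces arithmetic structure is Arak's principle [2, 8]. Our version uses dissociated sets and level sets of $|\widehat F|$, as in inverse Littlewood–Offord theory [11]. The counterexample combines Meshalkin's binomial obstruction with a sparse sequence of scales, in the manner of Doeblin's universal laws.

Section 2 fixes notation. Sections 3 and 4 treat finite and infinite variance, respectively. The theorems are proved in Section 5 and the supporting lemmas in Section 6.

## 2 Preliminaries

### 2.1 Notation

Products and powers of measures on $\mathbb R$ are convolutions. For a finite signed measure $W$, let $\widehat W$ be its Fourier transform, $\overline W$ its reflection, $\|W\|$ its total variation, and
$$|W|_K=\sup_x|W((-\infty,x])|.$$
The concentration function is $Q(G,a)=\sup_xG([x,x+a])$. We write $\langle a\rangle$ for the representative of $a$ modulo $2\pi$ in $(-\pi,\pi]$.

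The letters $C,c$ denote positive constants that depend only on the fixed parameters of a statement. We write $A\lessapprox B$ if $A\le C(\log n)^CB$. In all proofs $n$ is sufficiently large.

Suppose $F$ has finite support, and write $F(x)$ for the mass at $x$. Let $\mathbb G$ be the group of formal integer combinations $v=\sum_xv_x[x]$ of support points. We say that $v$ is *carried by* $S$ if $v_x=0$ for $x\notin S$. A real function $\psi$ on the support and a weight $L\ge1$ extend to $\mathbb G$ by
$$\psi(v)=\sum_xv_x\psi(x),\qquad L(v)=\sum_x|v_x|L(x).$$
The identity function is $\iota(x)=x$. Mass at $0\in\mathbb G$ is always discarded.

### 2.2 Basic assumptions and facts

Let $X,X'$ be independent with law $F$. For $b\ge1$, let $\mathcal F_b$ be the class of $F$ such that
$$\mathbb EX^2\le b,\qquad \mathbb P\{|X-X'|>1/b\}\ge1/b .$$
Every nondegenerate law with finite variance lies in some $\mathcal F_b$. Degenerate laws are i.d.

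Let $K$ be the law with density proportional to $y^{-4}\sin^4(y/4)$, so that $\widehat K$ vanishes outside $[-1,1]$. Let $K_T$ be its image under $y\mapsto y/T$. For probability measures $G,D$, we use the standard concentration and smoothing inequalities (see [12, 2]):
$$\frac cT\int_{-T}^T|\widehat G|^2\,dt\le Q(G,1/T)\le\frac CT\int_{-T}^T|\widehat G|\,dt,\tag{2}$$
$$|G-D|_K\le C|(G-D)K_T|_K+CQ(G,1/T),\qquad |(G-D)K_T|_K\le\int_{-T}^T\frac{|\widehat G-\widehat D|}{|t|}\,dt.\tag{3}$$
The class of i.d. laws is weakly closed, and $|G-D|_K$ is lower semicontinuous under weak convergence of $G$ and $D$. Finally, if $Y$ is i.d. with variance $v$ and jumps bounded by $a$, then Bennett's inequality gives
$$\mathbb P\{|Y-\mathbb EY|>z\}\le2\big(ev/(az)\big)^{z/a}.\tag{4}$$

## 3 Distributions with finite variance

### 3.1 Cumulant matching

Let $F$ have finite support and let $L\ge1$ be a weight. Fix a total order $\succ$ on the support along which $L$ is nondecreasing. Define a measure $R$ on $\mathbb G$ by
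$$R\{[x]-[x']\}=F(x)F(x'),\qquad x\succ x'.$$
Then $\int\psi^2\,dR=\operatorname{Var}\psi(X)$ for every $\psi$. Thus $R$, used as a Lévy measure, matches all second cumulants. The next result corrects the third cumulants, using only a second moment of $L$.

**Proposition 1** (Third-order cumulant matching). *Suppose $\mathbb EL(X)^2\le B$. There are a finitely supported signed measure $\mu$ on $\mathbb G$ and a real function $M$ with*
$$\mu\ge-R/2,\qquad\int L^4\,d|\mu|\le C,\qquad|M(x)|\le CF(x)/L(x)^2,\tag{5}$$
*such that, whenever $|\psi|\le\theta L$ and $\theta\le c$,*
$$\log\mathbb Ee^{i\psi(X)}=\int(e^{i\psi}-1)\,d(R+\mu)+i\sum_xM(x)\psi(x)+O(\theta^4).\tag{6}$$
*All constants depend only on $B$.*

*Proof.* Put $g(a)=e^{ia}-1-ia$, $m=\mathbb E\psi(X)$ and $w=\mathbb Eg(\psi(X))$. Then $m=O(\theta)$ and $w=O(\theta^2)$, so
$$\log\mathbb Ee^{i\psi(X)}=im+w(1-im)+m^2/2-im^3/3+O(\theta^4).$$
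Let $\alpha$ and $\beta$ be the values of $\psi$ at the larger and the smaller of $X,X'$ in the order $\succ$. Then
$$w(1-im)=\tfrac12\mathbb E\big[g(\alpha)(1-i\beta)+g(\beta)(1-i\alpha)\big],\qquad\int g(\psi)\,dR=\tfrac12\mathbb Eg(\alpha-\beta).$$
The identity $g(\alpha-\beta)=g(\alpha)(1-i\beta)+\alpha\beta+g(-\beta)(1+i\alpha+g(\alpha))$ gives
$$g(\alpha)(1-i\beta)+g(\beta)(1-i\alpha)-g(\alpha-\beta)=-\alpha\beta-\tfrac i3(\beta^3-3\alpha\beta^2)+O(\alpha^2\beta^2+|\alpha\beta^3|+\beta^4).$$
The remainder is $O(\theta^4L(X)^2L(X')^2)$, and $\mathbb E\alpha\beta=m^2$. Hence
$$\log\mathbb Ee^{i\psi(X)}=im+\int g(\psi)\,dR-\tfrac i6\Theta+O(\theta^4),\qquad\Theta=\mathbb E[\beta^3-3\alpha\beta^2]+2m^3.\tag{7}$$
Expanding the cubes shows that $\Theta=\kappa_3-\int\psi^3\,dR$, where $\kappa_3$ is the third cumulant of $\psi(X)$.

Let $X_1\succeq X_2\succeq X_3$ be an ordered sample of size three, and put $L_j=L(X_j)$. Set
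$$y=[X_1]-[X_2],\qquad y'=[X_2]-[X_3],\qquad d_1=\psi(y),\qquad d_2=\psi(y').$$
The symmetric unbiased estimators of $\kappa_3$ and $\int\psi^3dR$ give
$$6\kappa_3=\mathbb E(2d_1+d_2)(d_1-d_2)(d_1+2d_2),\qquad 6\int\psi^3dR=\mathbb E\big[d_1^3+d_2^3+(d_1+d_2)^3\big].$$
Subtracting, we get $\Theta=-\mathbb E[d_1d_2^2+\frac23d_2^3]$.

For $y_j\in\mathbb G$ and positive integers $k_j$, define
$$\Gamma(y_1,y_2,y_3;k_1,k_2,k_3)=\frac1{6k_1k_2k_3}\Big[\frac14\sum_{\epsilon_1\epsilon_2\epsilon_3=-1}\delta_{\sum_j\epsilon_jk_jy_j}-\sum_{j=1}^3k_j^2\big(2\delta_{y_j}-\tfrac14\delta_{2y_j}\big)\Big],$$
where $\epsilon_j=\pm1$. The radial measure $2\delta_y-\frac14\delta_{2y}$ has second moment $\psi(y)^2$ and third moment $0$. Therefore
$$\int\psi^2d\Gamma=0,\qquad\int\psi^3d\Gamma=-\psi(y_1)\psi(y_2)\psi(y_3).$$
With $k=\lceil20L_1/L_2\rceil$, let
$$\mu=\mathbb E\big[\Gamma(y,y',y';20,k,k)+\tfrac23\Gamma(y',y',y';20,20,20)\big].\tag{8}$$
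Then $\int\psi^2d\mu=0$ and $\int\psi^3d\mu=\Theta$.

Inside the expectation in (8), the negative mass is at most $1/60$ at $y$ and $1/15$ at $y'$. The laws of $y$ and $y'$ are at most $6R$, so $\mu\ge-R/2$. Moreover,
$$\int L^4d|\mu|\le C\,\mathbb E[L_1^4/k^2+L_2^4]\le C\,\mathbb EL_1^2L_2^2\le3CB^2.$$
Thus (7) gives (6), with $M$ defined by $\sum_xM(x)\psi(x)=\mathbb E\beta-\int\psi\,d\mu$.

The sum over signs in $\Gamma$ has mean zero. Hence $\int\psi\,d\mu$ is an average of $\psi(y)$ with a coefficient $O(L_2^2/L_1^2)$ and of $\psi(y')$ with a bounded coefficient. It follows that
$$|M(x)|\le CF(x)\big(\mathbb P\{X\succeq x\}+B/L(x)^2\big).$$
Chebyshev's inequality completes the proof of (5). ∎

### 3.2 Error bound for approximation

The main result of this section is the following.

**Theorem 1.** *For every $b\ge1$ there is $C(b)$ such that $\Delta_n(F)\le C(b)/n$ for all $F\in\mathcal F_b$ and $n\ge1$. In particular, (1) holds for every $F$ with finite variance.*

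*Remark.*

1. The constant does not depend on the arithmetic of the support. For example, one constant serves for all uniform laws on $\{0,1,a\}$ with $2\le a\le3$, however well $a$ is approximated by rationals.
2. The law $F$ may be singular, and no third moment is assumed.

**Example 1.** The exponent 1 cannot be increased. Let $X=\pm1$ with equal probabilities. Every i.d. law satisfies $|\widehat D(2t)|\ge|\widehat D(t)|^4$. At $t=n^{-1/2}$, however, $\cos^{4n}t-\cos^n2t\ge c/n$. Truncating at $C\sqrt{n\log n}$ and integrating by parts gives
$$|\widehat D-\widehat F^n|\le C\big(|D-F^n|_K\sqrt{\log n}+n^{-2}\big)$$
at both $t$ and $2t$. Hence $\Delta_n(F)\ge c/(n\sqrt{\log n})$.

## 4 Distributions with infinite variance

**Theorem 2.** *Let $0<s<2$ and $\gamma>\max(2/3,s/2)$. There is a distribution $F$ on the nonnegative integers with $\mathbb EX^s<\infty$ such that $\Delta_n(F)\ge n^{-\gamma}$ for infinitely many $n$.*

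*Remark.*

1. Since $\gamma$ can be taken less than 1, conjecture (1) is false. By Theorems 1 and 2, finiteness of $\mathbb E|X|^s$ implies (1) if and only if $s\ge2$.
2. For $s\le4/3$, Arak's exponent $2/3$ cannot be improved even for a fixed law with a finite $s$th moment. For $4/3<s<2$, the best exponent lies between $2/3$ and $s/2$. We have not determined it.

## 5 Proofs of main results

### 5.1 Finite variance

Put
$$\sigma=4(\log n/n)^{1/2},\qquad h=n^{-1/2}\log^5n,\qquad\Omega_T=\{|t|\le T:\ 1-|\widehat F(t)|^2\le\sigma^2\}.$$
We shall prove the following claim.

$(*)$ *Let $F\in\mathcal F_b$ have finite support, let $T\ge1$, and suppose $\operatorname{meas}\Omega_T\ge Tn^{-2}$. Then some i.d. law $D$ with the mean and variance of $F^n$ satisfies $|(F^n-D)K_T|_K\le C/n$.*

To see that $(*)$ suffices, first let $F$ have finite support. We have $\operatorname{meas}\Omega_1\ge c\sigma>n^{-2}$. If $\operatorname{meas}\Omega_T=Tn^{-2}$ for some $T\ge1$, then $Q(F^n,1/T)\le Cn^{-2}$ by (2), and (3) gives the theorem. Otherwise, by continuity, $(*)$ applies for all $T\ge1$. The resulting laws are tight, and any weak limit as $T\to\infty$ is within $C/n$ of $F^n$.

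In both cases the approximating law has second moment bounded in terms of $n$ and $b$. A general $F\in\mathcal F_b$ is a weak limit of finitely supported laws in $\mathcal F_{2b}$, so a second passage to the limit proves Theorem 1.

Now fix $F$ and $T$ as in $(*)$. For a subset $S$ of the support, define
$$N_S(t)^2=\sum_{x,x'\in S}F(x)F(x')\big(1-\cos t(x-x')\big).$$
The function $N_S$ is subadditive in $t$ and increasing in $S$. Call $t$ *resonant* if $|t|\le T$ and $N_S(t)\le\sigma$. Every point of $\Omega_T$ is resonant. We need three lemmas.

**Lemma 1.** *After a translation of $F$, there are a set $S$, a weight $L$, a linear space $V$ of functions on $S$, and reals $u_1,\dots,u_r$ with the following properties.*

1. *$L(x)\ge1+|x|$ and $\mathbb EL(X)^2\le C$. Also, $L\le2/h$ on $S$ and $L\ge4/h$ off $S$.*
2. *$r\le C\log n$, and each $x\in S$ is within $1/T$ of a sum $\sum_j\epsilon_ju_j$ with $\epsilon_j\in\{-1,0,1\}$.*
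3. *$\dim V\le r+1$ and $\iota\in V$. For each resonant $t$, the function $\psi_t(x)=\langle tx\rangle$ lies in $V$ and satisfies $|\psi_t|\le hL$ on $S$.*

Define $R$ from this $L$. Choose a constant $C_0$ such that $\mathcal B=\{L\le C_0\}$ has $F(\mathcal B)\ge1-1/(4b)$. Let $\mathcal Y_0$ be the set of atoms $[x]-[x']$ of $R$ with $x,x'\in\mathcal B$ and $|x-x'|>1/b$. Then $R(\mathcal Y_0)\ge1/(4b)$. Since $\mathcal B\subset S$, there is $c_1\in(0,1)$ such that
$$N_S(t)^2\ge ct^2\qquad\text{for }|t|\le c_1.\tag{9}$$

**Lemma 2.** *There are $v_0\in\mathbb G$ carried by $S$ and a finitely supported measure $\nu\ge nR/4$ on $\mathbb G$ such that*
$$\mathcal E(\psi)=i\psi(v_0)+\int(e^{i\psi}-1)\,d\nu-n\log\mathbb Ee^{i\psi(X)}$$
*and $\nu$ have the following properties.*

1. *If $\psi|_S\in V$ and $|\psi|\le hL$, then $|\mathcal E(\psi)|\lessapprox n^{-0.54}$.*
2. *If $|t|\le c_1$, with $c_1$ small enough, then $|\mathcal E(t\iota)|\le C(nt^4+n^{3/2}|t|^5+n^{5/2}|t|^7)$.*
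3. *$\|\nu\|\le Cn$, and each atom $v$ carried by $S$ has $\sum_x|v_x|\le n$. On the vectors not carried by $S$, the total variation of $\nu-nR$ is $\lessapprox1/n$.*

Choose $m$ so that $T_0=2^{-m}T\in(c_1/2,c_1]$. Put $T_j=2^jT_0$ and
$$H(y)=(K_T-K_{T_0})((-\infty,y]),\qquad \mathcal P=\Big\{\sum_jm_ju_j+z:\ m_j\in\mathbb Z,\ |m_j|\le n^3,\ |z|\le n^3/T\Big\}.$$
Note that $|H(y)|\le C/(1+y^2)$.

**Lemma 3.** *Let $\|W\|\le2$. Suppose that, apart from total variation $n^{-2}$, the measure $W$ is concentrated on two translates of $\mathcal P$. If $T_j^{-1}\int_{-T_j}^{T_j}|\widehat W|\,dt\le\varepsilon$ for $1\le j\le m$, then $\sup|H*W|\lessapprox\varepsilon+n^{-2}$.*

Let $D$ be the translated compound Poisson law with
$$\log\widehat D(t)=it\,\iota(v_0)+\int(e^{it\iota}-1)\,d\nu.$$
By part 2 of Lemma 2, its first three cumulants are those of $F^n$.

*Low frequencies.* By (9) and $\nu\ge nR/4$, both $|\widehat F^n(t)|$ and $|\widehat D(t)|$ are at most $e^{-cnt^2}$ for $|t|\le c_1$. Therefore (3) gives
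$$|(F^n-D)K_{T_0}|_K\le\int_{-c_1}^{c_1}\frac{|\mathcal E(t\iota)|}{|t|}e^{-cnt^2}dt\le\frac Cn.$$
It remains to show that $\sup|H*(F^n-D)|\le C/n$.

*Separating the points outside $S$.* Write $F=F_S+qU$, where $F_S$ is the restriction of $F$ to $S$ and $U$ is a probability measure. By Lemma 1, $q\le Ch^2$.

Let $\nu_S$ be the restriction of $\nu$ to vectors carried by $S$. Let $\nu'$ be $\nu_S$ plus the restriction of $nR$ to the vectors $[x]-[x']$ with $x\notin S$ and $x'\in S$. Every such pair has $x\succ x'$. Part 3 of Lemma 2 and $nq^2\lessapprox1/n$ give $\|\nu-\nu'\|\lessapprox1/n$.

Define $D_S$ and $D'$ like $D$, with $\nu_S$ and $\nu'$ in place of $\nu$. Both $D$ and $D'$ contain the factor $D_S$, and the complementary factors differ by at most $2\|\nu-\nu'\|$ in total variation. By (2) and (9), $Q(D_S,1)\le Cn^{-1/2}$. Hence
$$\sup|H*(D-D')|\lessapprox n^{-3/2}.\tag{10}$$

Next, $F^n-D'=\sum_{k\ge0}W_kU^k$, where
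$$W_k=\binom nkq^kF_S^{\,n-k}-e^{-nq(1-q)}\frac{(nq)^k}{k!}D_S\overline{F_S}^{\,k}.$$
Since $nq\le C\log^{10}n$, the terms with $k>\log^{11}n$ have total variation at most $n^{-2}$ in all. Fix $k\le\log^{11}n$.

*Resonant frequencies.* Let $t$ be resonant and $|\phi|\le\pi$. Take $\psi=\psi_t$ on $S$ and $\psi=\phi$ off $S$. Then $|\psi|\le hL$ everywhere, and
$$\sum_{j\ge0}\widehat W_j(t)e^{ij\phi}=\big(\mathbb Ee^{i\psi(X)}\big)^n-\exp\Big(i\psi(v_0)+\int(e^{i\psi}-1)\,d\nu'\Big).$$
Both terms on the right have modulus at most 1. By part 1 of Lemma 2, their difference is $\lessapprox n^{-0.54}$, uniformly in $\phi$. Taking a Fourier coefficient in $\phi$ gives $|\widehat W_k(t)|\lessapprox n^{-0.54}$.

*Other frequencies.* If $|t|\le T$ is not resonant, then
$$|\widehat F_S(t)|^2\le(1-q)^2(1-\sigma^2),\qquad|\widehat D_S(t)|\le e^{-nN_S(t)^2/8}\le n^{-2}.$$
Hence $|\widehat W_k(t)|\le2n^{-2}$.

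*Conclusion.* By (9) and subadditivity, two resonant points within $c_1$ of each other are within $C\sigma$ of each other. So the resonant points in $[-T_j,T_j]$ have measure at most $C\sigma T_j$, and
$$T_j^{-1}\int_{-T_j}^{T_j}|\widehat W_k|\,dt\lessapprox n^{-1.04}.$$
Except with probability $n^{-2}$, the law $D_S$ has at most $n^2/2$ jumps. Part 2 of Lemma 1 and part 3 of Lemma 2 then show that $W_k$ satisfies the support condition of Lemma 3. Thus $\sup|H*W_k|\lessapprox n^{-1.04}$, and convolution with $U^k$ does not increase this supremum. Summing over $k$ and adding (10) proves $(*)$, and with it Theorem 1. ∎

### 5.2 Infinite variance

We need a lower bound for the binomial law that survives a small perturbation.

**Lemma 4.** *Fix $\gamma_0\in(2/3,1)$ and $\eta\in(0,1/10)$, and let $p=n^{-\gamma_0}$. Let $\xi$ be binomial with parameters $n,p$, and let $\zeta$ satisfy $\mathbb P\{|\zeta|>n^{-\eta}\}\le n^{-2}$. No independence is assumed. For large $n$, every i.d. law is at Kolmogorov distance at least $cp/\log^7n$ from the law of $\xi+\zeta$.*

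To prove Theorem 2, choose $\gamma_0$ with $\max(2/3,s/2)<\gamma_0<\min(\gamma,1)$. Choose $\eta<1/10$ with $s(1/2+2\eta)<\gamma_0$. Let $n_1$ be large and $n_{k+1}=2^{n_k}$. Let $F$ put mass $n_k^{-\gamma_0}$ at $a_k=\lceil n_k^{1/2+2\eta}\rceil$ for each $k$, and the remaining mass at $0$. Then $\mathbb EX^s<\infty$.

Take $n=n_k$, and let $\xi$ count the summands equal to $a_k$. A larger summand occurs with probability $o(n^{-2})$. The smaller summands are at most $\log_2n$. By Hoeffding's inequality, their sum is within $n^{1/2+\eta}$ of its mean, except with probability $o(n^{-2})$.

After subtracting that mean and dividing by $a_k$, the whole sum has the form $\xi+\zeta$ of Lemma 4. The class of i.d. laws and the Kolmogorov distance are invariant under this change of variable. Hence $\Delta_n(F)\ge cn^{-\gamma_0}/\log^7n\ge n^{-\gamma}$ for all large $k$. ∎

## 6 Proofs of auxiliary results

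### 6.1 Lemmas for finite variance

*Proof of Lemma 1.* Put $\kappa=\log^{-2}n$, and let $S_1$ consist of the support points with $|x|\le1/h$. Given $S_k$, define
$$A_k=\{|t|\le kT:\ N_{S_k}(t)\le k\sigma\},\qquad\ell_k(y)^2=\frac1{\operatorname{meas}A_k}\int_{A_k}|e^{ity}-1|^2dt.$$
Then $\sum_{x,x'\in S_k}F(x)F(x')\ell_k(x-x')^2\le2k^2\sigma^2$. As long as $F(S_k)\ge3/4$, averaging gives $x_k\in S_k$ with
$$|x_k|\le2\sqrt b,\qquad\sum_{x\in S_k}F(x)\ell_k(x-x_k)^2\le4k^2\sigma^2.$$
Let $S_{k+1}=\{x\in S_k:\ell_k(x-x_k)\le\kappa\}$. This step removes mass at most $4k^2\sigma^2/\kappa^2$. So the construction continues for $7\log n$ steps, and $F(S_k^c)\le Ch^2$ throughout.

The sets $A_k$ increase, contain $\Omega_T$, and have measure at most $2kT$. Hence some $k\le\lceil6\log n\rceil$ has $\operatorname{meas}A_{k+1}\le\frac32\operatorname{meas}A_k$. Take $S=S_{k+1}$, and translate so that $x_k=0$.

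If $t_0$ is resonant, then $A_k$ and $A_k+t_0$ both lie in $A_{k+1}$. Their intersection therefore has at least half the measure of $A_k$. Take the root mean square over this intersection of the inequality
$$|e^{it_0y}-1|\le|e^{ity}-1|+|e^{i(t-t_0)y}-1|.$$
This gives $|e^{it_0y}-1|\le2\sqrt2\,\ell_k(y)$, and so $|\langle t_0y\rangle|\le5\ell_k(y)$. Define
$$L(x)=1+|x|+5\ell_k(x)/h\quad\text{on }S,\qquad L(x)=|x|+4/h\quad\text{off }S.$$
Part 1 and the bound in part 3 follow.

Call $u_1,\dots,u_r\in S$ *separated* if $|\sum_j\epsilon_ju_j|>1/T$ for every nonzero $\epsilon\in\{-1,0,1\}^r$. Suppose this holds with $r\le\log^2n$, and let $G$ be the law of a uniformly random subset sum. Then $Q(G,1/T)\le2^{-r}$. On $\Omega_T$ we have $|\langle tu_j\rangle|\le5\kappa$, so $|\widehat G(t)|^2\ge1/2$. By (2), $n^{-2}\le C2^{-r}$. Subsets of separated sets are separated, so every separated set has size at most $C\log n$.

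Take a maximal separated set. Each $x\in S$ can be written as
$$x=\sum_j\epsilon_j(x)u_j+z(x),\qquad|z(x)|\le1/T.$$
Let $V$ be spanned by the functions $\epsilon_1,\dots,\epsilon_r,z$. It contains $\iota$. For resonant $t$, the number $\sum_j\epsilon_j(x)\langle tu_j\rangle+tz(x)$ is congruent to $tx$ modulo $2\pi$. Its modulus is at most $5r\kappa+1<\pi$, so it equals $\psi_t(x)$. Thus $\psi_t\in V$. ∎

*Proof of Lemma 2.* Consider functions $\psi$ with $\psi|_S\in V$ and $|\psi|\le\theta L$, where $\theta\le c$. Start from $v_0=0$ and $\nu=n(R+\mu)\ge nR/2$, as given by Proposition 1. We must reproduce the drift $n\sum_xM(x)\psi(x)$. Put $u=n^{0.27}$, so that $\{L\le u\}\subset S$.

*Step 1: concentrating the mass.* Let $\mathcal Y$ be the set of atoms of $R$ whose two points both have $L\le u$. For $y=[x]-[x']\in\mathcal Y$, let
$$f(y)=\frac{M(x)}{F(x)F(\mathcal B)}\quad\text{if }x\notin\mathcal B\text{ and }x'\in\mathcal B,$$
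and $f(y)=0$ otherwise. Then $|f|\le C/L^2$, and for some function $M_0$,
$$\sum_xM(x)\psi(x)=\sum_{L(x)>u}M(x)\psi(x)+\int_{\mathcal Y}f\psi\,dR+\sum_{x\in\mathcal B}M_0(x)\psi(x).$$
On $V$, the last sum is a linear combination of at most $\dim V$ evaluations at points of $\mathcal B$.

Consider the following functions on $\mathcal Y$: $\psi^j$ and $f\psi$ for $\psi\in V$ and $0\le j\le6$, the function $L^2$, and the indicator of $\mathcal Y_0$. They span a space of dimension $\lessapprox1$. By Carathéodory's theorem, some measure $R^*\ge0$ on $\mathcal Y$ with $J\lessapprox1$ atoms gives them the same integrals as $R|_{\mathcal Y}$.

Add $\frac n4(R^*-R|_{\mathcal Y})$ to $\nu$. Now $\nu\ge nR/4+nR^*/4$. By Taylor's formula, $\mathcal E(\psi)$ changes by
$$O\Big(n\theta^7\int_{\mathcal Y} L^7d(R^*+R)\Big)=O(nu^5\theta^7).$$
The drift is now a sum of terms $a\psi(v)$ of three kinds:

- $v=[x]$ with $L(x)>u$, and $a=nM(x)$;
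- $v=y$ is an atom of $R^*$, and $a=nf(y)R^*(y)$;
- $v=[x]$ for at most $\dim V$ points $x\in\mathcal B$.

*Step 2: realizing the drift.* For terms of the third kind, add $\lfloor a\rfloor v$ to $v_0$ and keep only the fractional part of $a$. Adding mass $|a|$ at $\operatorname{sgn}(a)v$ contributes
$$ia\psi(v)-\tfrac12|a|\psi(v)^2-\tfrac i6a\psi(v)^3+O(|a|\psi(v)^4).$$
Do this for the first and third kinds, and for those atoms of the second kind with $nR^*(y)<4$. Call the added measure $\nu_0$. By (5) and $|f|\le C/L^2$,
$$\int L^2d\nu_0\le Cn/u^2,\qquad\int L^4d\nu_0\le Cn,\qquad\text{hence}\quad\int L^3d\nu_0\le Cn/u.\tag{11}$$

For each remaining atom $y$, write $a=\lceil a\rceil-\vartheta$ with $0\le\vartheta<1$. Add $\lceil a\rceil y$ to $v_0$, and move mass $\vartheta/2$ from $y$ to $-y$. This uses at most $nR^*(y)/8$ of the mass at $y$. It contributes
$$i\lceil a\rceil\psi(y)-i\vartheta\sin\psi(y)=ia\psi(y)+\tfrac i6\vartheta\psi(y)^3+O(u^5\theta^5).$$
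At this stage,
$$\mathcal E(\psi)=-\tfrac12P_2(\psi)-\tfrac i6P_3(\psi)+O(n\theta^4+n^{3/2}\theta^5+n^{5/2}\theta^7).\tag{12}$$
Here $P_2$ and $P_3$ are real homogeneous forms of degrees 2 and 3. By (11),
$$|P_2(\psi)|\le Cn^{0.46}\theta^2,\qquad|P_3(\psi)|\le C(n/u+Ju^3)\theta^3\le Cn^{0.82}\theta^3.$$

*Step 3: exact matching for $\iota$.* Some $y_*\in\mathcal Y_0$ has $R^*(y_*)\ge1/(4bJ)$. Put
$$A_j=-P_j(\iota)/\iota(y_*)^j\quad(j=2,3),\qquad N=\lceil2|A_2|+2|A_3|\rceil.$$
Then $|A_2|\le Cn^{0.46}$ and $N\le Cn^{0.82}$. Add $Ny_*$ to $v_0$. At $-y_*$, $2y_*$ and $y_*$, respectively, add the masses
$$\alpha_{-1}=\frac{2N+3A_2-A_3}6,\qquad\alpha_2=\frac{N+A_3}6,\qquad\alpha_1=\alpha_{-1}-2\alpha_2-N.$$
The first two are nonnegative, and $|\alpha_1|\le CN\le nR^*(y_*)/8$. So we still have $\nu\ge nR/4$.

For $j=1,2,3$, the sum $\sum_kk^j\alpha_k$ equals $-N$, $A_2$ and $A_3$, respectively. Hence this step adds
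$$-\tfrac12A_2\psi(y_*)^2-\tfrac i6A_3\psi(y_*)^3+O(n\theta^4)$$
to (12). For $\psi=t\iota$ and $\theta=|t|$, the quadratic and cubic terms cancel, which proves part 2. For $\theta=h$, every term is $\lessapprox n^{-0.54}$, which proves part 1.

For part 3, the bound $\|\nu\|\le Cn$ is clear from the construction. The only unbounded coefficient in an atom comes from $k$ in (8). If $X_1\in S$, then $k\le C/h$. If $X_1\notin S$, then either $X_1=X_2$ and $k=20$, or the atoms involving $k$ are not carried by $S$. Finally, a vector not carried by $S$ has $L(v)\ge4/h$, and on such vectors $\nu-nR=n\mu+\nu_0$. By (5) and (11), the total variation there is at most $Cnh^4\lessapprox1/n$. ∎

*Proof of Lemma 3.* Discard the part of $W$ outside the two translates. This changes $\varepsilon$ and $H*W$ by $O(n^{-2})$. We have
$$H(y)=\sum_{j=1}^m\Xi(T_jy),\qquad\Xi(y)=K((-\infty,y])-K((-\infty,y/2]).$$
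Here $|\Xi(y)|\le C\min(|y|,|y|^{-3})$, and $\widehat\Xi$ is bounded and supported in $[-1,1]$. By Fourier inversion, each $j$ contributes $O(\varepsilon+n^{-2})$ to $H*W$.

Fix $x$. Call $j$ *relevant* if $n^{-2}\le T_j|x-y|\le n^2$ for some $y$ in the two translates. For each such $y$, the sum of $|\Xi(T_j(x-y))|$ over irrelevant $j$ is $O(n^{-2})$. It is therefore enough to show that each translate gives $O(\log^3n)$ relevant indices.

Only $O(\log n)$ indices have $T_j>Tn^{-6}$. For any other relevant $j$, the corresponding $y$ has $|x-y|\ge n^4/T$. So $|x-y|$ is within a factor 2 of a nonzero number
$$\Big|u_0+\sum_lm_lu_l\Big|,\qquad|m_l|\le n^3,\tag{13}$$
where $u_0$ depends only on $x$ and the translate.

By Cramer's rule, any $r+2$ of the vectors $(1,m_1,\dots,m_r)$ satisfy a nontrivial integer relation with coefficients at most $\Pi=(r+1)!\,n^{3(r+1)}$. Hence there cannot be $r+2$ nonzero numbers (13) each exceeding $2\Pi$ times the one before. Their logarithms therefore lie in $r+1$ intervals of length $\log(2\Pi)=O(\log^2n)$. This gives $O(\log^3n)$ relevant indices. ∎

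### 6.2 Lemma for infinite variance

*Proof of Lemma 4.* Let $Y$ be i.d. with Lévy measure $\nu$. Let $\delta$ be the larger of $n^{-2}$ and the Kolmogorov distance between $Y$ and $\xi+\zeta$. We may assume $\delta\le p$. Put $\lambda=np$ and $\varrho=\sqrt\lambda\log n$, so that $\mathbb P\{|\xi-\lambda|>\varrho\}\le n^{-2}$. Write $d(x)$ for the distance from $x$ to $\mathbb Z$.

*Step 1: rounding $Y$ to the integers.* Comparing the two laws on $O(\varrho)$ intervals gives
$$\mathbb P\{d(Y)>n^{-\eta}\}\le C\varrho\delta.\tag{14}$$
Hence $|\mathbb Ee^{2\pi iY}|\ge1-Cn^{-\eta}$. By the Lévy–Khintchine formula, the Gaussian variance of $Y$ and $\int d(x)^2\nu(dx)$ are both at most $Cn^{-\eta}$.

Write $Y=Y'+Y''$, where $Y''$ is the sum of the jumps $x$ with $d(x)>\eta/24$. Their intensity $w$ is at most $Cn^{-\eta}$, so $d(Y')\le n^{-\eta}$ with probability at least $1/2$. If this happens and $Y''$ has exactly one jump, then $d(Y)>n^{-\eta}$. Thus (14) gives $w\le C\varrho\delta$.

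Write $Y'=Y_1+Y_2$, where $Y_1$ is the sum of the nearest integers to the jumps of $Y'$. Then $Y_2$ is i.d., with jumps at most $\eta/24$ and variance at most $Cn^{-\eta}$. By (4), it is within $1/8$ of its mean except with probability $Cn^{-3}$. Since $d(Y_2)=d(Y')$, there is an integer $j_0$ with $\mathbb P\{|Y_2-j_0|>1/3\}\le n^{-2}$.

Let $Y^*$ be $j_0+Y_1$ plus the rounded jumps of $Y''$. Let $N$ be the number of those jumps, and let $x$ be a half-integer. When $|Y_2-j_0|\le1/3$, the events $\{Y\le x\}$ and $\{Y^*\le x\}$ can differ only if $N\ge1$ and $|Y-x|\le N$. Conditioning on the jumps of $Y''$ bounds the probability of this by $2wQ(Y',1)$. Also,
$$Q(Y',1)\le e^wQ(Y,1)\le C/\sqrt\lambda.$$
Hence the Kolmogorov distance between $Y^*$ and $\xi$ is at most $C\delta'$, where $\delta'=\delta\log n$.

*Step 2: comparing cumulants.* Apply Lévy's inequality to the difference of two independent copies of $Y^*$. It shows that the jumps of $Y^*$ exceeding $2\varrho$ in modulus have intensity at most $C\delta'$. Delete them. Call the resulting variable $Y^\circ$ and its Lévy measure $\nu^\circ$. The measure $\nu^\circ$ lives on $\mathbb Z$, and $Y^\circ$ is still within $C\delta'$ of $\xi$.

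The characteristic function of $Y^\circ$ at $1/\varrho$ has modulus at least $1/4$. So its variance is at most $C\varrho^2$, and its mean is within $C\varrho$ of $\lambda$. By (4), the region beyond distance $\varrho'=\varrho\log^2n$ from $\lambda$ contributes $O(n^{-2})$ to its first four moments about $\lambda$. The same holds for $\xi$. Integration by parts shows that the $j$th moments about $\lambda$ differ by at most $C\delta'\varrho'^j$. Consequently the cumulants satisfy
$$|\kappa_j(Y^\circ)-\kappa_j(\xi)|\le C\delta'\varrho'^j,\qquad1\le j\le4.$$

For $\xi$, we have $\kappa_4-2\kappa_3+\kappa_2=np^2(1-p)(6p-2)\le0$. Therefore
$$\int x^2(x-1)^2\,d\nu^\circ\le C\delta'\varrho'^4\lessapprox n^{2-3\gamma_0},$$
which tends to 0. Comparing $\kappa_2-\kappa_1$ gives
$$\int x(x-1)\,d\nu^\circ-j_0=-np^2+O(\delta'\varrho'^2).\tag{15}$$
On the integers, $0\le x(x-1)\le x^2(x-1)^2$. So the integral in (15) is nonnegative and tends to 0. The right side also tends to 0, and hence the integer $j_0$ is $0$ for large $n$. Now (15) yields
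$$np^2\le C\delta'\varrho'^2=C\delta\,np\log^7n.$$
Thus $\delta\ge cp/\log^7n$. This exceeds $n^{-2}$, so $\delta$ is the Kolmogorov distance itself. ∎
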